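\documentclass[12pt]{article}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}

\title{A short proof of the classification of polynomial Dedekind domains with finite residue fields of prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IntQ}{\textnormal{Int}_{\Q}}
\newcommand{\Cl}{\textnormal{Cl}}
\newcommand{\oZp}{\overline{\Z_p}}
\newcommand{\oQp}{\overline{\Q_p}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cU}{\mathcal{U}}

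\begin{document}
\maketitle

\begin{abstract}
Peruginelli described the Dedekind domains between $\Z[X]$ and $\Q[X]$ whose residue fields of prime characteristic are finite: they are rings of polynomials with integral values on suitable finite sets of $p$-adic points, and their class groups are exactly the countable direct sums of finitely generated abelian groups. We give a short proof of this theorem which uses only textbook facts about Dedekind domains and local fields, together with Krull's principal ideal theorem. The main point is that, in such a ring of polynomials, every nonzero ideal visibly contains a principal ideal of finite index.\\

{\small\noindent Keywords: Dedekind domain, Class group, Integer-valued polynomials.

\noindent MSC Primary: 13F20, 13F05, 13C20.}
\end{abstract}

\section{Introduction}

Every abelian group is the class group of a Dedekind domain, by a theorem of Claborn \cite{Claborn}. For finitely generated groups, Eakin and Heinzer \cite{EakHei} found examples between $\Z[X]$ and $\Q[X]$, by intersecting $\Q[X]$ with finitely many DVRs of $\Q(X)$. Using infinitely many DVRs, Chang \cite{Chang} realized each countable direct sum of finitely generated abelian groups by an almost Dedekind domain, and asked whether a Dedekind domain could be found. In a related direction, Glivick\'y and \v{S}aroch \cite{GliSa} attached a subring of $\Q[X]$ to each profinite integer and determined when it is a PID.

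These constructions were brought together by Peruginelli \cite[Theorems 2.15, 2.17 and 3.1]{Per}. He proved that the Dedekind domains between $\Z[X]$ and $\Q[X]$ with finite residue fields of prime characteristic are the rings
$$\{f\in\Q[X]\mid f(E_p)\subseteq\oZp\text{ for every prime }p\},$$
where each $E_p\subset\oZp$ is a finite set of elements transcendental over $\Q$, and each nonzero $g\in\Z[X]$ takes only unit values on $E_p$ for almost all $p$. He also proved that the class groups of these rings are precisely the countable direct sums of finitely generated abelian groups, which answers Chang's question.

The proof in \cite{Per} starts from the theorem of Loper and Werner \cite{LopWer} that the rings in question are Pr\"ufer domains. It then determines their prime spectrum, treats one prime $p$ at a time, and globalizes. It relies also on the classification of valuations in \cite{PerTransc}, on the theorem of Eakin and Heinzer, and on a decomposition of the Picard group modelled on \cite{GHLS}. Later work has enlarged the class of rings. Infinite residue fields are treated in \cite{PerStacked} by means of pseudo-convergent sequences. Chang and Peruginelli \cite{ChangPer} classify all Krull domains between $\Z[X]$ and $\Q[X]$ through ultrametric balls in $\mathbb{C}_p$; there the Noetherian property comes from Heinzer's theorem on Krull overrings of two-dimensional Noetherian domains. The class groups of these Krull domains are also the subject of \cite{AitPer}, whose full text we have not seen.

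Here we prove Peruginelli's theorem without any of these results, and without the theory of Pr\"ufer or Krull domains. If $R$ is one of the rings displayed above and $I$ is a nonzero ideal, we exhibit a polynomial $g$ and a positive integer $d$ such that
$$gR\subseteq I\subseteq \frac{g}{d}R.$$
Since $R/dR$ is finite, $R$ is Noetherian, and the principal ideal theorem then shows that it has dimension one. So the Dedekind property is obtained first, for all primes $p$ at once and with no knowledge of the spectrum. The prime ideals and the class group are read off afterwards from ordinary ideal factorization.

Several ingredients are not ours. Dividing an ideal by a generator of its extension to $\Q[X]$ is a classical device for \emph{finitely generated} ideals (see the proof of \cite[Lemma 2.14]{Per}). Our observation is that the denominator $d$ depends on $g$ alone, so that the device proves finite generation. For profinite integers, the existence of $d$ is the finiteness condition of \cite[Lemma 3.3]{GliSa}. The correspondence between valuations and conjugacy classes of $p$-adic points is that of \cite{PerTransc}; we prove the case we need. The class group formula is that of \cite{EakHei,Chang,Per}, and we derive it by the usual argument for Nagata's theorem \cite[\S7]{Fossum}. The choice of points congruent to $\lfloor\log p\rfloor$ comes from \cite[Proposition 3.4]{GliSa} and \cite[Theorem 3.1]{Per}.

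Section \ref{PolDedekind} contains the classification (Theorems \ref{DedekindInt} and \ref{RDedekind}) and the computation of the class group (Theorem \ref{classgroup}). Section \ref{construction} contains the realization of a prescribed group (Theorem \ref{realization}).

\subsection{Notation}

We write $\PP$ for the set of prime numbers. For $p\in\PP$, let $\oQp$ be an algebraic closure of $\Q_p$, let $v_p$ be its valuation with $v_p(p)=1$, and let $\oZp$ be its valuation ring. For $\alpha\in\oZp$ we use the following notation:
\begin{itemize}
\item[-] $O_\alpha$ is the ring of integers of $\Q_p(\alpha)$, and $e_\alpha$ is the ramification index of $\Q_p(\alpha)$ over $\Q_p$.
\item[-] If $\alpha$ is transcendental over $\Q$, then $V_{p,\alpha}$ is the valuation ring of the valuation $\varphi\mapsto v_p(\varphi(\alpha))$ of $\Q(X)$.
\end{itemize}
The word \emph{conjugate} always means conjugate over $\Q_p$. A \emph{family} $\uE=(E_p)_{p\in\PP}$ consists of subsets $E_p\subseteq\oZp$, possibly empty. It defines the generalized ring of integer-valued polynomials
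$$\IntQ(\uE)=\{f\in\Q[X]\mid f(E_p)\subseteq\oZp\text{ for all }p\in\PP\},$$
which contains $\Z[X]$. In \cite{Per} this ring is denoted by $\IntQ(\prod_pE_p,\overline{\widehat{\Z}})$.

Let $R$ be a ring with $\Z[X]\subseteq R\subseteq\Q[X]$. If $R$ is Dedekind, we call it a \emph{polynomial Dedekind domain} and write $\Cl(R)$ for its class group. A prime ideal of $R$ is \emph{unitary} if it contains some $p\in\PP$, and $\cU_p$ is the set of prime ideals containing $p$. Since $\Q[X]$ is the localization of $R$ at $\Z\setminus\{0\}$, the non-unitary primes $P$ correspond to the primes of $\Q[X]$. In particular, they have height at most one and satisfy $\Q[X]\subseteq R_P$.

We use the following standard facts.
\begin{itemize}
\item[(A)] A Noetherian integrally closed domain of dimension at most one is Dedekind. In a Dedekind domain the nonzero fractional ideals form a free abelian group on the nonzero primes, and the localizations at these primes are DVRs \cite[\S11]{Mats}.
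\item[(B)] In a Noetherian ring, a prime ideal minimal over a principal ideal has height at most one \cite[Theorem 13.5]{Mats}.
\item[(C)] A complete discretely valued field of characteristic $0$ with finite residue field of characteristic $p$ is a finite extension of $\Q_p$, the closure of $\Q$. The valuation of $\Q_p$ extends uniquely to each finite extension, which is complete and has finite residue field \cite[Chapter II, \S\S2, 5]{Serre}.
\end{itemize}

\section{Polynomial Dedekind domains}\label{PolDedekind}

For a family $\uE$ and $g\in\Z[X]$, put
$$\PP_{g,\uE}=\{p\in\PP\mid v_p(g(\alpha))>0\text{ for some }\alpha\in E_p\}.$$

\begin{Def}
A family $\uE$ is \emph{polynomially factorizable} if $\PP_{g,\uE}$ is finite for each nonzero $g\in\Z[X]$. It is \emph{admissible} if, in addition, each $E_p$ is finite and consists of elements transcendental over $\Q$.
\end{Def}

\begin{Rem}
Polynomial factorizability is phrased differently in \cite{Per}: for each nonzero $g\in\Z[X]$ and each choice of points $\alpha_p$ in the nonempty sets $E_p$, there must be integers $n,d\geq1$ with $nv_p(g(\alpha_p))=v_p(d)$ for all these $p$. For families of transcendental elements the two conditions agree. Indeed, if $\PP_{g,\uE}$ is finite, then the $v_p(g(\alpha_p))$ are nonnegative rationals, almost all zero, and we take for $n$ a common denominator. If $\PP_{g,\uE}$ is infinite, we can choose the $\alpha_p$ so that $d$ would have infinitely many prime factors.
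\end{Rem}

\subsection{The Dedekind property}

The following proposition is the main step.

\begin{Prop}\label{key}
If $\uE$ is admissible, then $R=\IntQ(\uE)$ is a Dedekind domain with finite residue fields of prime characteristic.
\end{Prop}
\begin{proof}
Let $d\geq1$ be an integer. For $f\in R$, we have $f/d\in R$ if and only if $f(\alpha)\in dO_\alpha$ for all $p\mid d$ and $\alpha\in E_p$. Hence evaluation gives an embedding
$$R/dR\hookrightarrow\prod_{p\mid d}\ \prod_{\alpha\in E_p}O_\alpha/dO_\alpha,$$
and $R/dR$ is finite.

Let $I$ be a nonzero ideal of $R$. Multiplying a generator of $I\Q[X]$ by a suitable nonzero integer, we find $g\in I\cap\Z[X]$ with $I\subseteq g\Q[X]$. By admissibility, the values $v_p(g(\alpha))$, for $p\in\PP$ and $\alpha\in E_p$, are finite, and they vanish for all but finitely many pairs $(p,\alpha)$. So there is an integer $d\geq1$ with $v_p(g(\alpha))\leq v_p(d)$ for every such pair. If $f\in I$, then $df/g$ is a polynomial, and its value at $\alpha\in E_p$ is $f(\alpha)\cdot d/g(\alpha)\in\oZp$. Thus $df/g\in R$, and
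$$gR\subseteq I\subseteq\frac{g}{d}R.$$
Since $\frac{g}{d}R/gR\cong R/dR$ is finite, so is $I/gR$. Therefore $I$ is finitely generated, and $R$ is Noetherian.

The ring $R$ is integrally closed, being the intersection of $\Q[X]$ with the valuation rings $V_{p,\alpha}$, for $p\in\PP$ and $\alpha\in E_p$. Its non-unitary primes have height at most one. If $P\in\cU_p$, then $P/pR$ is a prime of the finite ring $R/pR$. Hence $R/P$ is a finite field and $P$ is minimal over $pR$, so $P$ has height one by (B). The claim follows from (A).
\end{proof}

\subsection{Unitary primes and the classification}

For a polynomial Dedekind domain $R$ and $p\in\PP$, the set $\cU_p$ is finite, and we write
$$pR=\prod_{P\in\cU_p}P^{e_P}.$$
We also consider the family $\uO=(\Omega_p)_{p\in\PP}$ of all points at which $R$ is integer-valued:
$$\Omega_p=\{\alpha\in\oZp\mid f(\alpha)\in\oZp\text{ for all }f\in R\}.$$
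Each $\alpha\in\Omega_p$ gives a prime ideal $\M_{p,\alpha}=\{f\in R\mid v_p(f(\alpha))>0\}\in\cU_p$.

\begin{Lem}\label{points}
Let $R$ be a polynomial Dedekind domain with finite residue fields of prime characteristic. Then $\uO$ is admissible. For each $p$, the map $\alpha\mapsto\M_{p,\alpha}$ from $\Omega_p$ to $\cU_p$ is onto, and each fiber is a conjugacy class. If $P=\M_{p,\alpha}$, then $R_P=V_{p,\alpha}$ and $e_P=e_\alpha$.
\end{Lem}
\begin{proof}
Let $P\in\cU_p$, and let $w$ be the valuation of the DVR $R_P$, normalized by $w(p)=1$. By (C), the completion $K_P$ of $\Q(X)$ at $w$ is a finite extension of $\Q_p$. Let $\xi\in K_P$ be the image of $X$. The subfield $\Q_p(\xi)$ is complete and dense, so it equals $K_P$. Let $C_P\subset\oQp$ be the set of roots of the minimal polynomial of $\xi$ over $\Q_p$. This is a finite conjugacy class, and we claim that it is the fiber over $P$.

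If $\alpha\in C_P$, then $\xi\mapsto\alpha$ defines a $\Q_p$-isomorphism $K_P\to\Q_p(\alpha)$, which preserves valuations by (C). On $\Q(X)$ it is evaluation at $\alpha$. Hence $\alpha$ is transcendental over $\Q$ and
\begin{equation}\label{isometry}
w(\varphi)=v_p(\varphi(\alpha))\quad\text{for all }\varphi\in\Q(X).
\end{equation}
It follows that $\alpha\in\Omega_p$, $P=\M_{p,\alpha}$ and $R_P=V_{p,\alpha}$. Comparing the value groups of $K_P$ and $\Q_p(\alpha)$ gives $e_P=e_\alpha$.

Conversely, let $\alpha\in\Omega_p$ with $\M_{p,\alpha}=P$. The kernel of the evaluation map $R\to\oZp$ at $\alpha$ is a prime ideal which lies in $P$ and does not contain $p$. As $R$ has dimension one, this kernel is zero, so $\alpha$ is transcendental over $\Q$. Now $R_P\subseteq V_{p,\alpha}\neq\Q(X)$, and a DVR is a maximal proper subring of its quotient field. Thus $R_P=V_{p,\alpha}$, and \eqref{isometry} holds. Evaluation at $\alpha$ therefore extends by continuity to a $\Q_p$-embedding $K_P\to\Q_p(\alpha)$ sending $\xi$ to $\alpha$. So $\alpha\in C_P$, which proves the claim.

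Since $\cU_p$ is finite, $\Omega_p=\bigcup_{P\in\cU_p}C_P$ is a finite set of transcendental elements. Finally, a nonzero $g\in\Z[X]$ lies in a member of $\cU_p$ for each $p\in\PP_{g,\uO}$. It lies in only finitely many primes of $R$, so $\PP_{g,\uO}$ is finite.
\end{proof}

\begin{Thm}\label{DedekindInt}
Let $\uE$ be any family. Then $\IntQ(\uE)$ is a Dedekind domain with finite residue fields of prime characteristic if and only if $\uE$ is admissible.
\end{Thm}
\begin{proof}
Sufficiency is Proposition \ref{key}. For necessity, apply Lemma \ref{points} to $R=\IntQ(\uE)$: the family $\uO$ is admissible, and $E_p\subseteq\Omega_p$ for all $p$.
\end{proof}

\begin{Thm}\label{RDedekind}
Every polynomial Dedekind domain $R$ with finite residue fields of prime characteristic equals $\IntQ(\uE)$ for an admissible family $\uE$. More precisely, a family $\uE$ satisfies $R=\IntQ(\uE)$ if and only if, for each $p$, the set $E_p$ is contained in $\Omega_p$ and meets each of its conjugacy classes.
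\end{Thm}
\begin{proof}
It suffices to prove the second assertion, since we may then take $\uE=\uO$. The inclusions $E_p\subseteq\Omega_p$ are clearly necessary, so assume that they hold. Let $\Sigma=\{\M_{p,\alpha}\mid p\in\PP,\ \alpha\in E_p\}$. By Lemma \ref{points},
$$\IntQ(\uE)=\Q[X]\cap\bigcap_{P\in\Sigma}R_P,$$
and we must show that this ring is $R$ exactly when $\Sigma$ contains all unitary primes. If it does, then $R\subseteq\IntQ(\uE)\subseteq R_P$ for every prime $P$, unitary or not, and so $\IntQ(\uE)=R$. If $\Sigma$ omits some $Q\in\cU_p$, then $Q^{-1}\subseteq p^{-1}R\subseteq\Q[X]$ and $Q^{-1}\subseteq R_P$ for all $P\in\Sigma$. In that case $R\subsetneq Q^{-1}\subseteq\IntQ(\uE)$.
\end{proof}

\subsection{The class group}

The first part of the next theorem needs no assumption on residue fields.

\begin{Thm}\label{classgroup}
For every polynomial Dedekind domain $R$,
\begin{equation}\label{formula}
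\Cl(R)\cong\bigoplus_{p\in\PP}H_p,\qquad H_p=\Z^{\cU_p}\big/\,\Z\cdot(e_P)_{P\in\cU_p}.
\end{equation}
In particular, $\Cl(R)$ is a countable direct sum of finitely generated abelian groups.

Suppose that $R=\IntQ(\uE)$ with $\uE$ admissible. If $E_p$ is empty, then $H_p=0$. Otherwise, if $E_p$ meets exactly $m$ conjugacy classes and $e=\gcd\{e_\alpha\mid\alpha\in E_p\}$, then $H_p\cong\Z^{m-1}\oplus\Z/e\Z$.
\end{Thm}
\begin{proof}
Let $U$ be the group of fractional ideals $I$ of $R$ with $I\Q[X]=\Q[X]$. Extension to $\Q[X]$ sends the unitary primes to $\Q[X]$ and the other primes to distinct primes. Hence $U$ is free on the unitary primes, that is, $U=\bigoplus_p\Z^{\cU_p}$.

For any nonzero fractional ideal $I$ we have $I\Q[X]=\varphi\Q[X]$ for some $\varphi\in\Q(X)^\times$, and then $\varphi^{-1}I\in U$. So $U\to\Cl(R)$ is onto. A principal fractional ideal $\varphi R$ lies in $U$ if and only if $\varphi\in\Q[X]^\times=\Q^\times$. The kernel is therefore generated by the ideals $pR$, for $p\in\PP$. As $pR$ is the vector $(e_P)$ of the summand $\Z^{\cU_p}$, we obtain \eqref{formula}.

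For the last part, Theorem \ref{RDedekind} and Lemma \ref{points} identify $\cU_p$ with the set of conjugacy classes which meet $E_p$, and the $e_P$ with the $e_\alpha$. If $\cU_p\neq\emptyset$, then $(e_P)$ is $e$ times a primitive vector of $\Z^m$, and a primitive vector is part of a basis.
\end{proof}

Since a Dedekind domain is a PID exactly when its class group is trivial, we also recover the description of the PIDs.

\begin{Cor}
The PIDs between $\Z[X]$ and $\Q[X]$ with finite residue fields of prime characteristic are the rings $\IntQ(\uE)$, where $\uE$ is admissible and each $E_p$ is empty or consists of one element $\alpha$ with $e_\alpha=1$.
\end{Cor}
\begin{proof}
By Theorem \ref{RDedekind} we may choose one point in each conjugacy class. Now apply Theorems \ref{DedekindInt} and \ref{classgroup}.
\end{proof}

\section{Construction of a prescribed class group}\label{construction}

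The construction below is a variant of the one in \cite[\S3]{Per}, in which a single formula produces both the free part and the torsion part of $H_p$.

\begin{Thm}\label{realization}
Let $\{G_i\}_{i\in I}$ be a finite or countably infinite family of finitely generated abelian groups. There is a polynomial Dedekind domain $R$ with finite residue fields of prime characteristic such that $\Cl(R)\cong\bigoplus_{i\in I}G_i$. Moreover, for each $i\in I$ there is a multiplicative subset $S_i\subset\Z$ such that $S_i^{-1}R$ is a Dedekind domain with class group $G_i$.
\end{Thm}
\begin{proof}
By the structure theorem for finitely generated abelian groups, we can choose pairwise disjoint finite sets $\PP_i\subset\PP$ and integers $r_p\geq0$, $n_p\geq1$ with
$$G_i\cong\bigoplus_{p\in\PP_i}\bigl(\Z^{r_p}\oplus\Z/n_p\Z\bigr).$$
For the primes $p$ in no $\PP_i$, put $r_p=0$ and $n_p=1$. The set $p\Z_p^\times$ is uncountable, so it contains an element $t_p$ transcendental over $\Q$. Let $\pi_p\in\oZp$ be a root of the Eisenstein polynomial $T^{n_p}-t_p$, let $c_p=\lfloor\log p\rfloor$, and set
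$$E_p=\{c_p+p^j\pi_p\mid 0\leq j\leq r_p\}.$$
Each $\alpha\in E_p$ is transcendental over $\Q$ and generates $\Q_p(\pi_p)$ over $\Q_p$, so $e_\alpha=n_p$. The $r_p+1$ points of $E_p$ are pairwise non-conjugate, because the values $v_p(\alpha-c_p)=j+1/n_p$ are distinct.

Let $g\in\Z[X]$ be nonzero. As $p\to\infty$ we have $c_p\to\infty$ and $g(c_p)/p\to0$ in $\mathbb{R}$. So $0<|g(c_p)|<p$ for all large $p$. For such $p$ and any $\alpha\in E_p$, we have $v_p(g(c_p))=0$ and $v_p(g(\alpha)-g(c_p))>0$, whence $v_p(g(\alpha))=0$. Thus $\uE$ is admissible.

By Proposition \ref{key}, $R=\IntQ(\uE)$ is Dedekind with finite residue fields of prime characteristic. Theorem \ref{classgroup} gives $H_p\cong\Z^{r_p}\oplus\Z/n_p\Z$ for every $p$, so $\Cl(R)\cong\bigoplus_{i\in I}G_i$.

Finally, let $S_i$ be generated by $\PP\setminus\PP_i$. Then $S_i^{-1}R$ is again a polynomial Dedekind domain. The primes $p\notin\PP_i$ are units in it. For $p\in\PP_i$, no member of $\cU_p$ meets $S_i$, so the factorization of $p$ is unchanged. By \eqref{formula}, $\Cl(S_i^{-1}R)\cong\bigoplus_{p\in\PP_i}H_p\cong G_i$.
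\end{proof}

\begin{thebibliography}{99}

\bibitem{AitPer} D. Ait Elhadi, G. Peruginelli, \emph{Class groups of polynomial Krull domains}, arXiv:2610.38457 (2026).

\bibitem{Chang} G. W. Chang, \emph{The ideal class group of polynomial overrings of the ring of integers}, J. Korean Math. Soc. 59 (2022), 571--594.

\bibitem{ChangPer} G. W. Chang, G. Peruginelli, \emph{Geometric configuration of integrally closed Noetherian domains}, arXiv:2601.22314 (2026).

\bibitem{Claborn} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. 18 (1966), 219--222.

\bibitem{EakHei} P. Eakin, W. Heinzer, \emph{More noneuclidian PID's and Dedekind domains with prescribed class group}, Proc. Amer. Math. Soc. 40 (1973), 66--68.

\bibitem{Fossum} R. M. Fossum, \emph{The Divisor Class Group of a Krull Domain}, Springer, 1973.

\bibitem{GHLS} R. Gilmer, W. Heinzer, D. Lantz, W. Smith, \emph{The ring of integer-valued polynomials of a Dedekind domain}, Proc. Amer. Math. Soc. 108 (1990), 673--681.

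\bibitem{GliSa} P. Glivick\'y, J. \v{S}aroch, \emph{Quasi-Euclidean subrings of $\Q[x]$}, Comm. Algebra 41 (2013), 4267--4277.

\bibitem{LopWer} K. A. Loper, N. J. Werner, \emph{Generalized rings of integer-valued polynomials}, J. Number Theory 132 (2012), 2481--2490.

\bibitem{Mats} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{PerTransc} G. Peruginelli, \emph{Transcendental extensions of a valuation domain of rank one}, Proc. Amer. Math. Soc. 145 (2017), 4211--4226.

\bibitem{Per} G. Peruginelli, \emph{Polynomial Dedekind domains with finite residue fields of prime characteristic}, Pacific J. Math. 324 (2023), 333--351; arXiv:2207.04280.

\bibitem{PerStacked} G. Peruginelli, \emph{Stacked pseudo-convergent sequences and polynomial Dedekind domains}, Algebra Number Theory 19 (2025), no. 10; arXiv:2303.11740.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

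\end{thebibliography}

\end{document}
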